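# A short proof that the velocity in a two-valued random environment is deterministic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Salisbury recently proved that a random walk in a two-valued i.i.d. environment on $\mathbb Z^d$ has a deterministic velocity, with no ellipticity assumption. We give a half-page proof, in which a one-line operator identity replaces their coupling construction. The same proof covers their extension to mixtures. Like theirs, it starts from the classical fact that a possibly random velocity exists. An appendix proves that fact too, so the paper relies only on textbook probability.

## 1. Introduction

Let $d\ge1$ and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. An *environment* is a family $\omega=(\omega_x)_{x\in\mathbb Z^d}$ of probability distributions on $\mathcal E$. Let $P^\omega_x$ be the law of the Markov chain $(X_n)$ that starts at $x$ and steps from $y$ to $y+e$ with probability $\omega_y(e)$. For random $\omega$, let $\mathbb P$ be the joint law of $\omega$ and the walk started at $0$. The corresponding expectations are $E^\omega_x$ and $\mathbb E$.

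**Theorem 1** (Holmes–Salisbury [4]). *Let $\mu_1,\mu_2$ be any probability distributions on $\mathcal E$, with means $m_1,m_2$. Let $(Y_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in $[0,1]$, and put*
$$\omega_x=Y_x\mu_1+(1-Y_x)\mu_2 .$$
*There is a deterministic vector $v$, on the segment joining $m_1$ and $m_2$, such that*
$$P^\omega_0(X_n/n\to v)=1\qquad\text{for almost every }\omega .$$

When $Y_x$ is Bernoulli$(p)$, $p\in[0,1]$, this is the main theorem of [4]. The general case is their mixture theorem.

### Previous results

The following is due to Sznitman and Zerner [6] and Zerner [7] under ellipticity, and to Holmes and Salisbury [3, Theorem 1.4] in general.

**Proposition 2.** *In every i.i.d. environment, $X_n/n$ converges $\mathbb P$-a.s. to a possibly random vector $V$.*

The problem is to show that $V$ is deterministic. This is known for $d=1$ (Solomon [5]) and for $d=2$ (Zerner and Merkl [8], and [3] without ellipticity). For uniformly elliptic environments in $d\ge5$, Berger [1] showed that $V$ takes at most one nonzero value. According to [4], OpenAI has announced a solution for all elliptic i.i.d. environments. I have not seen that argument, and the announced result does not cover the non-elliptic cases of Theorem 1.

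The only previous proof of Theorem 1 that I know is that of [4]. It starts from Proposition 2, builds the walk from two bi-infinite streams of steps, and encodes it as a path in an arrow field on an auxiliary lattice $\mathbb Z^2$. It then constructs a transformation of the streams and the environment, proves that this transformation is measure preserving and mixing, and compares non-crossing paths. The case $m_1=m_2$ is treated separately, and mixtures require a further field of random variables.

### What is new

The contribution is the proof in Section 2. It works directly with the transition operator of the walk, through identity (1) below. It needs no coupling, auxiliary lattice, auxiliary transformation or mixing estimate, and it has no separate cases.

Two ideas come from Holmes and Salisbury: two-valued environments have a monotonicity property [3], and stationarity can turn an inequality into an equality [4]. Identity (1) is an analogue of the one-dimensional fact that gradients evolve according to a dual walk; see for example Biskup [2]. The $L^2$ computation in Step 2 is standard.

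## 2. Proof of Theorem 1

For $f:\mathbb Z^d\to\mathbb R$, define
$$Af(x)=\sum_{e\in\mathcal E}\mu_1(e)f(x+e),\qquad Bf(x)=\sum_{e\in\mathcal E}\mu_2(e)f(x+e),\qquad D=A-B .$$
Write $Y$ for the operator of multiplication by $x\mapsto Y_x$. The transition operator of the walk is
$$K=YA+(1-Y)B=B+YD .$$
Convolutions on $\mathbb Z^d$ commute, so $DB=BD$. Therefore
$$DK=(B+DY)D=\big(AY+B(1-Y)\big)D. \tag{1}$$
The operator $AY+B(1-Y)$ maps nonnegative functions to nonnegative functions. Hence
$$Df\ge0\quad\Longrightarrow\quad DKf\ge0. \tag{2}$$

Fix a coordinate $i$, and choose $\ell\in\{e_i,-e_i\}$ with $\ell\cdot(m_1-m_2)\ge0$. We show that $\ell\cdot V$ is a.s. constant. By Proposition 2 and translation invariance, for almost every $\omega$ we may define
$$u(x)=E^\omega_x[\ell\cdot V],\qquad x\in\mathbb Z^d .$$
Then $|u|\le1$, and $Ku=u$ by the Markov property. Also, $u(x)$ is $u(0)$ evaluated in the environment shifted by $x$, so all the $u(x)$ have the same law.

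**Step 1: $Au=u$.** Let $z(x)=\ell\cdot x$. Then $Dz=\ell\cdot(m_1-m_2)\ge0$, so $DK^nz\ge0$ for all $n$ by (2). By bounded convergence,
$$\frac{K^nz(x)}{n}=E^\omega_x\Big[\frac{\ell\cdot X_n}{n}\Big]\longrightarrow u(x),$$
and so $Du\ge0$. But $\mathbb E[Du(x)]=\mathbb E[u(0)]-\mathbb E[u(0)]=0$. Thus $Du=0$ a.s., and $Au=Bu=Ku=u$.

**Step 2: $u$ is a deterministic constant.** By Step 1,
$$\sum_{e\in\mathcal E}\mu_1(e)\,\mathbb E\big[(u(e)-u(0))^2\big]=2\,\mathbb E[u(0)^2]-2\,\mathbb E[u(0)\,Au(0)]=0 .$$
Choose $e$ with $\mu_1(e)>0$. Then $u(e)=u(0)$ a.s., that is, $u(0)$ is invariant under shifting the environment by $e$. An i.i.d. field is ergodic under every nonzero shift. So there is a constant $c$ such that a.s. $u(x)=c$ for all $x$.

**Step 3: $\ell\cdot V=c$.** For almost every $\omega$, martingale convergence and the Markov property give
$$\ell\cdot V=\lim_{n\to\infty}E^\omega_0[\ell\cdot V\mid X_0,\dots,X_n]=\lim_{n\to\infty}u(X_n)=c\qquad P^\omega_0\text{-a.s.}$$

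Since $i$ was arbitrary, $V$ a.s. equals a deterministic vector $v$. The mean of each step lies on the segment joining $m_1$ and $m_2$, hence so does $v=\lim\mathbb E[X_n]/n$. $\qquad\blacksquare$

**Remark.** Independence was used only for Proposition 2 and for the ergodicity of one shift. Suppose that $(Y_x)$ is merely stationary, and ergodic under the shift by some $e$ with $\mu_1(e)>0$. The same proof shows that if $X_n/n$ converges a.s., then its limit is deterministic.

## Appendix. Proof of Proposition 2

Proposition 2 is the published result that [4] quotes without proof, and a reader who accepts it can stop here. We prove it to make the paper self-contained. Case 1 is the regeneration argument of [6]. Case 2 follows the idea of [7] of counting visits to hyperplanes. The environment is now any i.i.d. environment, elliptic or not.

Fix $\ell\in\mathcal E$ and call $\ell\cdot x$ the *level* of $x$. Put
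$$Z_n=\ell\cdot X_n,\qquad \mathcal F_n=\sigma(X_0,\dots,X_n),\qquad T_k=\inf\{n:Z_n=k\}\quad(k\ge0).$$
Let $S=\{\sup_n Z_n=\infty\}$. Off $S$ we have $Z_n^+/n\to0$. It therefore suffices to show that $Z_n^+/n$ converges a.s. on $S$, since we may apply this to every $\ell\in\mathcal E$. Define
$$G_k=S\cap\{Z_n\ge k\text{ for all }n\ge T_k\},\qquad q=\mathbb P(G_0).$$

### Case 1: $q>0$

Call $k$ a *cut level*, and $T_k$ a *cut time*, if $G_k$ occurs. Before $T_k$ the walk uses only the environment below level $k$. On $G_k$ it afterwards uses only the environment at levels $\ge k$. So on $\{T_k<\infty\}$,
$$\mathbb P\big(G_k,\ (X_{T_k+n}-X_{T_k})_{n\ge0}\in\cdot\ \big|\ \mathcal F_{T_k}\big)=\mathbb P\big(G_0,\ (X_n)_{n\ge0}\in\cdot\,\big). \tag{3}$$

On $G_k$, the path up to $T_k$ determines which of $0,\dots,k-1$ are cut levels. Hence (3) shows that under $\hat{\mathbb P}=\mathbb P(\,\cdot\mid G_0)$ the walk starts afresh at each successive cut time, independently of its past. In particular, the cut levels form a possibly terminating renewal process. By (3) again,
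$$\hat{\mathbb P}(G_k)=\mathbb P(T_k<\infty,\ Z_n\ge0\text{ for all }n\le T_k)\ge q\qquad\text{for all }k.$$
So this process does not terminate, and by the elementary renewal theorem its mean gap $a$ is finite.

Under $\hat{\mathbb P}$, the pieces of path between cut times are thus i.i.d., with mean height $a$ and some mean duration $b\in[1,\infty]$. Between consecutive cut times, $Z_n$ stays between the corresponding cut levels. The strong law gives $Z_n/n\to a/b$, $\hat{\mathbb P}$-a.s. Now (3) yields
$$\mathbb P(Z_n/n\to a/b\mid\mathcal F_{T_k})\ge q\qquad\text{on }\{T_k<\infty\}.$$
By Lévy's zero–one law, $Z_n/n\to a/b$ a.s. on $S$.

### Case 2: $q=0$

An *excursion* from $x$ is the walk started at $x$ and stopped when it first goes below the level of $x$. Its *size* is its number of steps if this is finite, and otherwise the supremum of its height above $x$. In either case its height is at most its size.

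Let $R$ be the size of the excursion from $0$. Since $\mathbb P(R=\infty)=q=0$, we can choose positive integers $s_1\le s_2\le\cdots$ successively so that
$$C_j\,\mathbb P(R>s_j)\le2^{-j-1},\qquad\text{where } C_j=\prod_{i<j}(2s_i+1)^d .$$

Fix $k\ge0$. The steps taken from the half-space $H=\{x:\ell\cdot x\ge k\}$ form successive excursions from sites of level $k$. Call $k$ *good* if, for every $j$, the $j$-th of these excursions has size at most $s_j$ whenever it exists. We claim that
$$\mathbb P(k\text{ is good}\mid\mathcal F_{T_k})\ge\tfrac12. \tag{4}$$

To see this, generate the steps from $\omega$ and independent uniform variables. Use one sequence $U^0$ for all steps taken from outside $H$, and a separate sequence $U^j$ for the $j$-th excursion. Condition on $U^0$ and on $\omega$ outside $H$. This determines the path up to $T_k$. It also makes the starting point of the $j$-th excursion a function of the total displacements of the earlier ones.

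If the $j$-th excursion is the first to exceed its bound, the earlier ones have at most $s_1,\dots,s_{j-1}$ steps. Its starting point then lies in a list of at most $C_j$ sites determined by the conditioning. From each listed site, the excursion driven by $U^j$ and $\omega|_H$ has size distributed as $R$. So this event has conditional probability at most $C_j\mathbb P(R>s_j)\le2^{-j-1}$. Summing over $j\ge1$ proves (4).

Now fix $N\ge1$ and put $L=s_N+1$. Let $I_k$ be the indicator of the event that either $T_{k+L}=\infty$, or level $k$ is visited at least $N$ times before $T_{k+L}$. If $k$ is good, none of the first $N$ excursions reaches level $k+L$, so $I_k=1$. Thus $\mathbb E[I_k\mid\mathcal F_{T_k}]\ge\frac12$.

Since $I_k$ is $\mathcal F_{T_{k+L}}$-measurable, the variables $I_k-\mathbb E[I_k\mid\mathcal F_{T_k}]$ are bounded martingale differences along each residue class modulo $L$. Their averages therefore tend to $0$ a.s. Hence, a.s. on $S$,
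$$\liminf_{m\to\infty}\frac{T_{m+L}}{m}\ \ge\ \liminf_{m\to\infty}\frac Nm\sum_{k<m}I_k\ \ge\ \frac N2 .$$
As $N$ was arbitrary, $T_m/m\to\infty$ a.s. on $S$. Since $n\ge T_{Z_n^+}$, it follows that $Z_n^+/n\to0$ a.s. on $S$. $\qquad\blacksquare$
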